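\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}_{\hat{g}}\,g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local estimates for the Chern-Ricci flow]{A short proof of the local Calabi and curvature estimates for the Chern-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local estimates of Sherman and Weinkove for the Chern-Ricci flow. It uses one equation for the components of the metric, a quadratic change of coordinates and one maximum principle lemma.
\end{abstract}

\maketitle

\section{Introduction}

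Let $\hat g$ be a Hermitian metric on a complex manifold of dimension $n$. A smooth family $g=g(t)$ of Hermitian metrics solves the \emph{Chern-Ricci flow} with initial metric $\hat g$ if
\begin{equation}\label{crf}
\partial_t g_{i\bar j}=\partial_i\partial_{\bar j}\log\det g,\qquad g(0)=\hat g .
\end{equation}
This extension of the K\"ahler-Ricci flow is due to Gill \cite{G} and Tosatti-Weinkove \cite{TW}. Gill showed by the Evans-Krylov method that the derivatives of $g$ are locally bounded wherever $g$ stays uniformly equivalent to $\hat g$. Sherman and Weinkove \cite{SW2} proved the following quantitative version, in which $B_r=\{z\in\mathbb C^n:|z|<r\}$, $\hat\nabla$ is the Chern connection of $\hat g$ and $\Rm$ is the Chern curvature of $g$.

\begin{theorem}[Sherman-Weinkove]\label{main}
Let $0<r<1$ and $N>1$. Suppose that $g$ is a solution of \eqref{crf}, defined near $B_r$ for $0\le t\le T$, with
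\begin{equation}\label{equiv}
N^{-1}\hat g\le g\le N\hat g\qquad\textrm{on } B_r\times[0,T].
\end{equation}
Then, for positive constants $C,\alpha,\beta$ that depend only on $\hat g$,
\begin{enumerate}
\item[(i)] $|\hat\nabla g|_g^2\le CN^\alpha r^{-2}$ on $B_{r/2}\times[0,T]$;
\item[(ii)] $|\Rm|_g^2\le CN^\beta r^{-4}$ on $B_{r/4}\times[0,T]$.
\end{enumerate}
\end{theorem}

In this note we give a simpler, self-contained proof. As in \cite{SW2}, the constants do not depend on $T$, and they involve at most three derivatives of the torsion of $\hat g$ and one derivative of its curvature (Remark \ref{dependence}). The same method bounds all higher derivatives.

\begin{corollary}\label{higher}
In the setting of Theorem \ref{main}, let $\hat\nabla_{\mathbb R}$ be the Levi-Civita connection of $\hat g$. For each $m\ge1$ there are $C_m,\alpha_m$, depending only on $m$ and $\hat g$, such that
$$|\hat\nabla^m_{\mathbb R}g|^2_{\hat g}\le C_mN^{\alpha_m}r^{-2m}\qquad\textrm{on } B_{r/4}\times[0,T].$$
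\end{corollary}

In \cite{SW2} such bounds are obtained from Schauder theory, away from $t=0$ and with an unspecified power of $r$.

Estimates like (i) go back to Calabi \cite{Ca} and Yau \cite{Y}, and for the K\"ahler-Ricci flow to Cao \cite{Cao}. Phong-\v Se\v sum-Sturm \cite{PSS} found a concise covariant computation of the evolution of $S=|\hat\nabla g|_g^2$, which was localized in \cite{SW1}. The proof in \cite{SW2} carries this over to the Hermitian case. It derives the evolution equations of $S$ and $\Rm$ from the commutation formulas and the Bianchi identities with torsion, expands up to three covariant derivatives of the torsion, quotes the evolution of $\tr$ from \cite{TW}, and applies the maximum principle twice to quotients containing a cutoff function. Covariant computations of this kind also underlie the later Calabi estimates of Jordan-Streets \cite{JS} and Liang-Shen-Smith \cite{LSS} for related equations, and the recent general criterion of Gallo-Vezzoni \cite{GV}, which covers the Chern-Ricci flow on compact manifolds.

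Two observations let us omit these computations. First, the components of $g$ satisfy a heat equation \eqref{heat} which has the same form in every holomorphic chart. In a fixed chart it bounds the evolution of $S$ only by $C(1+S)^2$, which is too weak. But at any given point there is a chart in which the first derivatives of $g$ are bounded, and in that chart the product rule already gives the required bound $C(1+S)^{3/2}$. No cancellation between curvature terms has to be found. Second, if we begin by passing to a ball on which the quantity to be estimated is at most four times its central value, then we can localize by subtracting a quadratic polynomial. This produces no gradient terms, and one lemma then serves for (i), (ii) and the corollary.

The ingredients have well-known sources. The charts are the Hermitian normal coordinates of Streets-Tian \cite[Section 2]{ST}, taken with respect to the evolving metric. The choice of ball is the device of Heinz familiar from $\varepsilon$-regularity theorems; see \cite{Sc,W}. Controlling each derivative by the good term in the evolution of the previous one is Bernstein's method (cf. \cite{Shi}). The pairings of $S$ with $\tr$ and of $|\Rm|^2_g$ with $S$ are those of \cite{SW1,SW2}, and the inequalities \eqref{LS} and \eqref{Ltr} are proved in \cite{SW2} by the route described above. Our contribution is the shorter way of deriving and localizing them.

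\section{Preliminaries}

\subsection*{Notation}
Replace $g_{i\bar j}(z,t)$ by $g_{i\bar j}(rz,r^2t)$ and $\hat g_{i\bar j}(z)$ by $\hat g_{i\bar j}(rz)$. This preserves \eqref{crf} and \eqref{equiv}, with $T/r^2$ in place of $T$, and does not increase the derivatives of $\hat g$. It multiplies $|\hat\nabla g|^2_g$ by $r^2$ and $|\Rm|^2_g$ by $r^4$. We therefore assume from now on that $r=1$. The letters $C,C_1,C_2$ denote constants of the form $cN^\gamma\ge1$, where $c$ and $\gamma$ depend only on $\hat g$ and may change at each occurrence. We write $O(a)$ for a quantity of size at most $Ca$.

In a holomorphic chart we regard a tensor $X$ as the array of its components. Then $D^kX$ is the array of their $k$th partial derivatives in $z$ and $\bar z$, and $|\cdot|$ is the Euclidean norm of an array. Norms with respect to $g$ are written $|\cdot|_g$. The \emph{standard chart} is that of $\mathbb C^n$. Recall that
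\begin{gather}
\hat\Gamma_{ij}^k=\hat g^{\bar lk}\partial_i\hat g_{j\bar l},\qquad
\hat T_{ij\bar l}=\partial_i\hat g_{j\bar l}-\partial_j\hat g_{i\bar l},\qquad
\hat R_{i\bar qj}{}^k=-\partial_{\bar q}\hat\Gamma_{ij}^k,\label{background}\\
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{\bar qp}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}\label{curv}
\end{gather}
are the Christoffel symbols, torsion and curvature of $\hat g$, and the components of $\Rm$. The operator
$$L=\partial_t-g^{\bar qp}\partial_p\partial_{\bar q}$$
is real and, on functions, independent of the chart. We apply it to arrays entry by entry. It obeys the rules
\begin{align}
L(fh)&=fLh+hLf-g^{\bar qp}(\partial_pf\,\partial_{\bar q}h+\partial_ph\,\partial_{\bar q}f),\label{product}\\
LDf&=DLf+(Dg^{\bar qp})\,\partial_p\partial_{\bar q}f.\label{commute}
\end{align}

\subsection*{The equation for the metric}
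By \eqref{crf}, the difference $\partial_ig_{k\bar l}-\partial_kg_{i\bar l}$ is constant in time, so it equals $\hat T_{ik\bar l}$. Using this and its conjugate,
$$\partial_i\partial_{\bar j}g_{k\bar l}
=\partial_k\partial_{\bar j}g_{i\bar l}+\partial_{\bar j}\hat T_{ik\bar l}
=\partial_k\partial_{\bar l}g_{i\bar j}+\partial_k\ov{\hat T_{jl\bar i}}+\partial_{\bar j}\hat T_{ik\bar l}.$$
Expanding $\partial_tg_{i\bar j}=\partial_i(g^{\bar lk}\partial_{\bar j}g_{k\bar l})$, we find that in every holomorphic chart
\begin{equation}\label{heat}
Lg_{i\bar j}=-g^{\bar lp}g^{\bar qk}\,\partial_ig_{p\bar q}\,\partial_{\bar j}g_{k\bar l}
+g^{\bar lk}\Big(\partial_k\ov{\hat T_{jl\bar i}}+\partial_{\bar j}\hat T_{ik\bar l}\Big).
\end{equation}

\begin{lemma}\label{basic}
Suppose that at some point and time, in some holomorphic chart,
\begin{equation}\label{good}
|g|+|g^{-1}|+|Dg|\le C.
\end{equation}
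Then at that point and time
\begin{equation}\label{Lg}
|Lg|\le C(1+|D\hat T|),\qquad |LDg|\le C(1+|D^2g|+|D\hat T|+|D^2\hat T|),
\end{equation}
and every time-dependent tensor $X$ with at most four indices, all lower, satisfies
\begin{equation}\label{norm}
L|X|_g^2\le-C^{-1}|DX|^2+C|X||LX|+C(1+|Lg|)|X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{Lg} follow from \eqref{heat} and \eqref{commute}. Write $|X|^2_g=H^{\bar ba}X_a\ov{X_b}$, where $a,b$ are multi-indices and $H$ is a tensor product of copies of $g^{-1}$. Then $H\ge C^{-1}I$, $|H|+|DH|\le C$ and $|LH|\le C(1+|Lg|)$. Expand $L|X|_g^2$ by \eqref{product}. The terms with one derivative on $X$ and one on $\ov X$ add up to at most $-C^{-1}|DX|^2$. The others are
$$O\big(|X||LX|+|LH||X|^2+|X||DX|\big),$$
and Young's inequality gives \eqref{norm}.
\end{proof}

\subsection*{The maximum principle}
The next lemma is stated in the standard chart.

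\begin{lemma}\label{mp}
Let $0<\rho\le1$ and $K\ge1$. Let $u,v\ge0$ be smooth functions on $B_\rho\times[0,T]$, and assume that $\sum_ig^{\bar ii}\le K$, $v\le K$ and $u|_{t=0}\le K$. Suppose that for each point and time there is a number $Q\ge u$ with
$$Lu\le K\sqrt u\,Q,\qquad Lv\le K-Q.$$
Then $(\rho-|z|)^2u\le160K^4$ on $B_\rho\times[0,T]$.
\end{lemma}

\begin{proof}
It suffices to treat all smaller radii, so we may work on the closed ball. Let $(z_0,t_0)$ maximize $(\rho-|z|)^2u$, and put $A=u(z_0,t_0)$ and $2d=\rho-|z_0|$. We must show that $d^2A\le40K^4$, so we may assume that $d>0$ and $A\ge64K^4$. On the cylinder $\{|z-z_0|\le d\}\times[0,T]$ we have $\rho-|z|\ge d$, and hence $u\le4A$. Consider a maximum point, on this cylinder, of
$$f=\frac uA+\frac v{2K}-\frac{4|z-z_0|^2}{d^2}.$$
There $f\ge f(z_0,t_0)\ge1$. Thus $u\ge A/2>K$, which forces $t>0$. Also $|z-z_0|<d$, because $f\le1/2$ when $|z-z_0|=d$. So at this point
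$$0\le Lf\le\frac{2KQ}{\sqrt A}+\frac{K-Q}{2K}+\frac{4K}{d^2}\le-\frac Q{4K}+\frac{5K}{d^2},$$
and $A\le2u\le2Q\le40K^2/d^2$.
\end{proof}

\section{Local Calabi estimate}\label{calabi}

We now prove Theorem \ref{main}(i). Set
$$P_{ij\bar l}=\hat\nabla_ig_{j\bar l}=\partial_ig_{j\bar l}-\hat\Gamma_{ij}^kg_{k\bar l},\qquad S=|P|_g^2 .$$
We will arrange \eqref{good} by a change of chart, at the price of making the derivatives of the background tensors large. The following lemma allows for this.

\begin{lemma}\label{lambda}
Let $\lambda\ge1$. Suppose that at some point and time, in some holomorphic chart, we have \eqref{good} and
\begin{equation}\label{price}
|D\hat g|+|D\hat T|+|D\hat R|\le C\lambda,\qquad|D^2\hat g|+|D^2\hat T|\le C\lambda^2.
\end{equation}
Then at that point and time
$$|D^2g|\le C(|DP|+\lambda^2),\qquad LS\le-C^{-1}|DP|^2+C\lambda^3.$$
\end{lemma}

\begin{proof}
By \eqref{equiv} and \eqref{good}, $|\hat g^{-1}|\le C$. From \eqref{background} and \eqref{Lg},
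$$\hat\Gamma=O(\lambda),\qquad D\hat\Gamma=O(\lambda^2),\qquad
L\hat\Gamma_{ij}^k=g^{\bar qp}\partial_p\hat R_{i\bar qj}{}^k=O(\lambda),\qquad Lg=O(\lambda).$$
The definition of $P$ and the product rule then give
$$P=O(\lambda),\qquad DP=D\partial g+O(\lambda^2),\qquad LP=L\partial g+O(\lambda^2).$$
Every entry of $D^2g$ is an entry of $D\partial g$ or the conjugate of one, so the first assertion follows. Combining it with \eqref{Lg} yields $|LP|\le C(|DP|+\lambda^2)$. Hence \eqref{norm} gives
$$LS\le-C^{-1}|DP|^2+C\lambda|DP|+C\lambda^3,$$
and Young's inequality finishes the proof.
\end{proof}

We claim that on $B_1\times[0,T]$,
\begin{equation}\label{LS}
LS\le C(1+S)^{3/2}.
\end{equation}
Fix $(z_0,t_0)$, and define constants by evaluating at this point in the standard chart:
$$\lambda=(1+S)^{1/2},\qquad a_{ij}^k=\tfrac12g^{\bar lk}(\partial_ig_{j\bar l}+\partial_jg_{i\bar l})=O(\lambda).$$
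Introduce time-independent holomorphic coordinates $w$ near $z_0$ by
$$z^k=z_0^k+w^k-\tfrac12a^k_{ij}w^iw^j,\qquad\textrm{so that}\qquad J^k_j:=\frac{\partial z^k}{\partial w^j}=\delta^k_j-a^k_{ij}w^i.$$
The new components of the metric are $g'_{j\bar l}=J^k_j\ov{J^m_l}g_{k\bar m}$. At $w=0$, $t=t_0$ we have $g'=g$ and
$$\frac{\partial g'_{j\bar l}}{\partial w^i}=\partial_ig_{j\bar l}-a_{ij}^kg_{k\bar l}=\tfrac12\hat T_{ij\bar l},$$
so \eqref{good} holds in the new chart. The new components of $\hat g$, $\hat T$ and $\hat R$ are the old ones, evaluated at $z(w)$ and contracted with copies of $J$, $\ov J$ and $J^{-1}$. At $w=0$, the $k$th derivatives of each of these factors are $O(\lambda^k)$ for $k=0,1,2$. So \eqref{price} holds as well, and Lemma \ref{lambda} gives $LS\le C\lambda^3$ at $(z_0,t_0)$. Since $LS$ does not depend on the chart, this proves \eqref{LS}.

Return to the standard chart and consider $\tr=\hat g^{\bar ji}g_{i\bar j}\le nN$. Contracted with $\hat g^{\bar ji}$, the quadratic term in \eqref{heat} is minus the squared norm of $\partial g$, taken with $\hat g$ on one index and $g$ on the other two. Hence \eqref{product} and the bound $S\le C(1+|Dg|^2)$ give
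\begin{equation}\label{Ltr}
L\,\tr\le-C^{-1}|Dg|^2+C(1+|Dg|)\le C-C_1^{-1}(1+S).
\end{equation}
As $S=0$ at $t=0$, we can apply Lemma \ref{mp} with $\rho=1$, $u=Q=1+S$, $v=C_1\tr$ and $K=C$. We obtain $S\le C$ on $B_{1/2}\times[0,T]$, which is (i).

\section{Local curvature bound}\label{curvature}

For Theorem \ref{main}(ii) we work on $B_{1/2}\times[0,T]$ in the standard chart, where \eqref{good} now holds by (i). Put $E=1+|D^2g|^2$. Lemma \ref{lambda} with $\lambda=1$ gives
\begin{equation}\label{LSgood}
LS\le C-C^{-1}E,
\end{equation}
and \eqref{Lg} gives $Lg=O(1)$ and $LDg=O(E^{1/2})$.

Write \eqref{curv} as $\Rm=-\partial\bar\partial g+F$, where $\partial\bar\partial g$ is the array of mixed second derivatives of $g$. Since $F$ is a contraction of $g^{-1}$ with two factors of $Dg$, we have $F=O(1)$, $DF=O(E^{1/2})$ and $LF=O(E)$. In particular $|\Rm|_g^2\le C_1E$ and
$$D\partial\bar\partial g=-D\Rm+O(E^{1/2}).$$
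Apply $\partial\bar\partial$ to \eqref{heat} and use \eqref{commute} twice. Every third derivative of $g$ in the resulting formula for $L\partial\bar\partial g$ is an entry of $D\partial\bar\partial g$ and has a bounded coefficient. The remaining terms, which contain up to three derivatives of $\hat T$, are $O(E)$. Therefore $|L\Rm|\le C(|D\Rm|+E)$. By \eqref{norm}, Young's inequality and $|\Rm|\le CE$,
\begin{equation}\label{LRm}
L|\Rm|_g^2\le C|\Rm|E+C|\Rm|^2\le C|\Rm|_g\,E.
\end{equation}

At $t=0$ the curvature is that of $\hat g$. So by \eqref{LSgood} and \eqref{LRm}, Lemma \ref{mp} applies with $\rho=1/2$, $u=|\Rm|^2_g$, $Q=C_1E$ and $v=C_2S$, for $C_2$ and then $K=C$ large enough. It gives $|\Rm|_g^2\le C$ on $B_{1/4}\times[0,T]$, and Theorem \ref{main} is proved. \qed

\begin{remark}\label{dependence}
The constants can be expressed through covariant bounds on $\hat g$, as in \cite{SW2}. Lemma \ref{mp} needs only a lower bound for $\hat g$ by a multiple of the Euclidean metric, as do the cutoff functions of \cite{SW2}. The rest of Sections \ref{calabi} and \ref{curvature} is pointwise, and Lemma \ref{mp} asks for no regularity of $Q$. So at each point we may replace the standard chart by any other, and we then use only the sizes of $\hat g^{-1}$, of $D^k\hat g$ for $k\le3$ and, in (ii), of $D^3\hat T$ at that point.

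Make $\hat g=I$ there by a linear change. Successive changes of degree $2$, $3$ and $4$, like the one in Section \ref{calabi}, remove the part of $\partial_{i_1}\cdots\partial_{i_k}\hat g_{j\bar l}$ that is symmetric in $i_1,\dots,i_k,j$, for $k=1,2,3$. These derivatives are then linear combinations of entries of $D^{k-1}\hat T$. By \eqref{curv} for $\hat g$, the mixed derivatives of order $k$ are determined by $k-2$ derivatives of the curvature and lower derivatives of $\hat g$. Converting $j$ partial derivatives of a tensor into covariant ones involves at most $j$ derivatives of $\hat g$. By induction on $k$, the constant in (i) thus depends only on $n$, the lower bound for $\hat g$, and bounds for the covariant derivatives (of both types) of $\hat T$ up to order two and of $\hat R$ up to order one. For (ii) one adds the third covariant derivatives of $\hat T$.
\end{remark}

\section{Higher order estimates}

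It remains to prove Corollary \ref{higher}. We use the standard chart and allow the constants to depend on $m$. Let $\rho_m=1/4+2^{-m-1}$. We show by induction that $|D^mg|\le C$ on $B_{\rho_m}\times[0,T]$. The case $m=1$ is (i), so let $m\ge2$ and work on $B_{\rho_{m-1}}\times[0,T]$, where all derivatives of order less than $m$ are bounded.

By \eqref{heat} and \eqref{commute}, each entry of $LD^kg$ is a polynomial in the derivatives of $g$ of orders $1,\dots,k+1$, and in each monomial the orders add up to at most $k+2$. The coefficients are built from $g^{-1}$ and derivatives of $\hat T$, so they are bounded. With $u=1+|D^mg|^2$, and since $m+2\le2m$, it follows that
$$|LD^{m-1}g|\le C\sqrt u,\qquad|LD^mg|\le C(u+|D^{m+1}g|).$$
By \eqref{product}, every array $X$ satisfies $L|X|^2\le-C^{-1}|DX|^2+2|X||LX|$. Young's inequality now gives
$$L|D^{m-1}g|^2\le C-C_1^{-1}u,\qquad Lu\le Cu^{3/2}.$$
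Lemma \ref{mp}, with $\rho=\rho_{m-1}$, $Q=u$ and $v=C_1|D^{m-1}g|^2$, completes the induction.

Undoing the scaling, we have $|D^kg|\le Cr^{-k}$ on $B_{r/4}\times[0,T]$ for $0\le k\le m$. The components of $\hat\nabla^m_{\mathbb R}g$ are linear combinations of these derivatives with coefficients determined by $\hat g$. As $r<1$, the corollary follows. \qed

\end{document}
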